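\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Stokes regions and distinguished bases via periods]
{Stokes regions and distinguished bases via periods:
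a short proof for the simple and the simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stokes regions in the unfolding of a simple or simple elliptic
singularity correspond bijectively to its distinguished bases up to
signs. This is a theorem of Looijenga and Deligne in the simple case
and of Hertling and Roucairol in the simple elliptic case.
We give a short proof of both cases. The monodromy of a morsification
defines a compact Riemann surface. If two morsifications have the same
critical values and the same monodromy, the difference of their periods
is a holomorphic function on this surface. It has to vanish, and then
the morsifications are equal. The same surface gives a short proof of
Jaworski's covering theorem for the Lyashko-Looijenga map.
No counting, no compactification of the parameter space and no
F-manifolds are needed.
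\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\noindent
The argument of this paper falls into three steps.
The first collects elementary properties of period integrals.
The second shows that a morsification of a simple or simple elliptic
singularity is determined by its critical values and its monodromy.
The third shows that the critical values can be moved at will,
as long as they stay distinct. Together they reprove the main theorem
of Hertling and Roucairol \cite[Theorem 7.1]{HR18}.

Let $f$ be a simple or simple elliptic singularity with Milnor
number $\mu$. It has a polynomial unfolding $F_t$, with $t$ in
$M=\C^\mu$ in the simple case and in $M=\C^{\mu-1}\times\H$ in the
simple elliptic case. The {\it Lyashko-Looijenga map} $LL$ records
the $\mu$ critical values of $F_t$. The parameters for which these
values have distinct imaginary parts form an open set, whose components
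are the {\it Stokes regions}. On a Stokes region, the cycles which
vanish along horizontal paths form a {\it distinguished basis} of
the Milnor lattice, well defined up to signs. This defines the
{\it Looijenga-Deligne map}
\begin{equation}\label{1.1}
LD:\{\textup{Stokes regions}\}\to
\{\textup{distinguished bases}\}/\textup{signs}.
\end{equation}
The main theorem \ref{t6.1} says that $LD$ is a bijection,
and that it induces a bijection between Stokes regions modulo the
automorphism group $G_\Z$ of the Seifert form and Stokes matrices
modulo signs.

For the simple singularities, Looijenga \cite{Lo74} proved that $LL$
is a branched covering and deduced that $LD$ is surjective.
He proved injectivity for $A_\mu$. Deligne \cite{De74} counted the
distinguished bases and found that both sides of \eqref{1.1}
have the same size. Bessis \cite{Be15} extended the bijection to
well-generated reflection groups, again by a comparison of numbers.

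For the simple elliptic singularities both sides are infinite.
The proof in \cite{HR18} starts from two results of Jaworski
\cite{Ja86}\cite{Ja88}: the covering property of $LL$, and a
description of its limits, which is sharpened in \cite{HR18} by means
of a partial compactification of the parameter space.
Two Stokes regions with the same image then give a deck transformation.
It is extended over the caustic and the Maxwell stratum, and
identified with the help of F-manifolds and symmetries of singularities.
Takahashi and Zhang \cite{TZ23} later recovered the associated
numbers by counting exceptional collections.

The proof below uses none of these results. In three variables the
intersection form is semidefinite, so the monodromy of $F_t$ acts on
the Milnor lattice modulo its radical through a finite group.
Let $\Sigma\to\P^1$ be the corresponding Galois cover.
In the simple elliptic case the periods of $dx/dF_t$ are abelian
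integrals on $\Sigma$, and the coordinate $\omega\in\H$ of $t$
can be read off from the Hodge decomposition of $H^1(\Sigma,\C)$.
This has two consequences.
\begin{itemize}
\item[(1)] Two morsifications with equal critical values and equal
monodromy have the same $\omega$. The differences of their periods are
then holomorphic functions on $\Sigma$ which vanish above $\infty$.
So they are zero, and the morsifications are equal. This gives
injectivity. In the simple case there is no $\omega$, and the argument
applies at once.
\item[(2)] The coordinate $\omega$ cannot run to the boundary of $\H$
unless $\Sigma$ degenerates, that is, unless critical values collide
or escape. This gives the covering property, and with it surjectivity.
\end{itemize}

Several ingredients have a history. The passage from the covering
property to surjectivity is Looijenga's \cite{Lo74}.
The periods of $dx/dF_t$ for the simple elliptic singularities were
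studied in \cite{Sa74} and \cite{Lo78}. Their expansion at infinity
is the one from which Noumi \cite{No84} obtained flat coordinates.
Weyl group covers such as $\Sigma$, and the pieces of their cohomology,
are familiar from the work of Kanev \cite{Ka89} and Donagi \cite{Do93}.
Liouville's theorem is the usual source of uniqueness in Riemann-Hilbert
problems, for example in Dubrovin's reconstruction of Frobenius
manifolds \cite{Du96}; see also \cite{XZ26} for periods.
We have not found these ideas applied to \eqref{1.1} in the literature.

Section \ref{s2} fixes the setting and states the three results which
we quote beyond textbook material. One of them concerns $G_\Z$.
It is quoted in \cite{HR18} as well, and the bijection \eqref{1.1}
does not depend on it. The sections \ref{s3}, \ref{s4} and \ref{s5}
carry out the three steps. Section \ref{s6} contains the main theorem.

\section{Unfoldings, distinguished bases and Stokes regions}\label{s2}

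\noindent
This section reviews standard material, for which \cite{AGV88} is a
reference. We work in three variables $x=(x_0,x_1,x_2)$.
Remark \ref{t2.2} explains why this is enough.

\subsection{The families and their critical values}\label{s2.1}
The normal forms are as follows, with $\lambda\in\C-\{0,1\}$.
\[
\begin{array}{ll|ll}
A_\mu & x_0^{\mu+1}+x_1^2+x_2^2 &
\wt E_6 & x_1(x_1-x_0)(x_1-\lambda x_0)-x_0x_2^2\\
D_\mu & x_0^{\mu-1}+x_0x_1^2+x_2^2 &
\wt E_7 & x_0x_1(x_1-x_0)(x_1-\lambda x_0)+x_2^2\\
E_6 & x_0^4+x_1^3+x_2^2 &
\wt E_8 & x_1(x_1-x_0^2)(x_1-\lambda x_0^2)+x_2^2\\
E_7 & x_0^3x_1+x_1^3+x_2^2 & & \\
E_8 & x_0^5+x_1^3+x_2^2 & &
\end{array}
\]
We speak of the {\it simple case} (left) and the {\it elliptic case}
(right). In the elliptic case we put $\lambda=\lambda(\omega)$, where
$\omega\in\H$ is the period ratio of the curve
$z^2=y(y-1)(y-\lambda)$ for a flat homology basis. So
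$\lambda:\H\to\C-\{0,1\}$ is the universal covering.
The normal form is called $f_\omega$. In the simple case the letter
$\omega$ is to be ignored throughout.

Each $f_\omega$ is quasihomogeneous of degree $1$ with weights
$w_0,w_1,w_2$. Let $q$ be their least common denominator, and let
\[ \alpha:=w_0+w_1+w_2-1 .\]
Then $0<\alpha\leq\frac12$ in the simple case and $\alpha=0$ in the
elliptic case. The Jacobi algebra is graded. Its top piece has
dimension one and degree $\sum(1-2w_i)=1-2\alpha$.
Fix monomials $m_1=1,m_2,\dots,m_\nu$ which form a basis of its part
of degree $<1$. Here $\nu=\mu$ in the simple case and $\nu=\mu-1$ in
the elliptic case. The numbers $d_j:=1-\deg m_j$ are positive and
at least $2\alpha$. Hence
\begin{equation}\label{2.1}
d_j>\alpha\ \textup{ for all }j,\qquad
d_j<d_1=1\ \textup{ for }j\geq 2.
\end{equation}

In the elliptic case we take the monomials of \cite{HR18}:
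\[
\begin{array}{ll}
\wt E_6: & 1,\ x_0,\ x_1,\ x_2,\ x_0^2,\ x_0x_1,\ x_1x_2,\\
\wt E_7: & 1,\ x_0,\ x_1,\ x_0^2,\ x_0x_1,\ x_1^2,\ x_0^2x_1,\ x_0x_1^2,\\
\wt E_8: & 1,\ x_0,\ x_0^2,\ x_1,\ x_0^3,\ x_0x_1,\ x_0^2x_1,\ x_1^2,\ x_0x_1^2.
\end{array}
\]
They work for every $\omega$. Indeed, the other monomials of degree $<1$
are eliminated one after the other by the partial derivatives
$\partial_i=\partial_if_\omega$: for $\wt E_6$ use
$\partial_2,\partial_1,\partial_0$; for $\wt E_7$ use
$\partial_0,\partial_1$; for $\wt E_8$ use
$\partial_1,\partial_0,x_0\partial_1$. (In the last two cases $x_2$
lies in the Jacobi ideal.) The top piece is spanned by
$\partial f_\omega/\partial\omega$. The reason is that the degree $1$
part of the Jacobi ideal is tangent to the orbit of $f_\omega$ under
graded coordinate changes, and that along this orbit the modulus of
the elliptic curve $\{f_\omega=0\}$ is constant.

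Put $M:=\C^\mu$ in the simple case and $M:=\C^{\mu-1}\times\H$ in the
elliptic case. Write $t=(a,\omega)\in M$ with $a\in\C^\nu$, and
\[ F_t:=f_\omega+\sum_{j=1}^\nu a_jm_j .\]
This is the family $F^{mar}$ over $M^{mar}$ of \cite{HR18}.
The reference singularity is $f:=F_{t_0}$ with $t_0=(0,\omega_0)$ and
$\lambda(\omega_0)=\frac12$. For $s>0$ put
$s\cdot t:=((s^{d_j}a_j)_j,\omega)$ and $s\cdot x:=(s^{w_i}x_i)_i$. Then
\begin{equation}\label{2.2}
F_{s\cdot t}(s\cdot x)=s\,F_t(x).
\end{equation}

The leading terms $\partial_if_\omega$ of the $\partial_iF_t$ form a
regular sequence. Therefore, for every $t$, the $\mu$ derivatives
$\partial F_t/\partial t_j$ with respect to the coordinates of $M$
form a basis of
\[ A_t:=\C[x]/(\partial_0F_t,\partial_1F_t,\partial_2F_t). \]
The Lyashko-Looijenga map $LL$ sends $t$ to the characteristic
polynomial of multiplication by $F_t$ on $A_t$. It is holomorphic.
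The roots $u_1,\dots,u_\mu$ of $LL(t)$ are the critical values of $F_t$.
The function
\[ r(t):=\max_i|u_i| \]
is continuous, and $r(s\cdot t)=s\,r(t)$.

Let $\CC$ be the manifold of $\mu$-element subsets $U\subset\C$,
identified with the monic polynomials of degree $\mu$ without multiple
roots. The set $M^\circ:=LL^{-1}(\CC)$ of {\it morsifications} is the
complement of a proper analytic subset of $M$. So it is connected and
dense. For $t\in M^\circ$, the algebra $A_t$ consists of the functions
on the $\mu$ critical points $x^{(i)}$. Thus the matrix
$\partial u_i/\partial t_j=(\partial F_t/\partial t_j)(x^{(i)})$
is invertible, and $LL:M^\circ\to\CC$ is locally biholomorphic.

\subsection{Monodromy and the Looijenga-Deligne map}\label{s2.2}
For $(t,\tau)$ in a compact set, the surfaces
$X_{t,\tau}:=F_t^{-1}(\tau)$ are transversal to the weighted spheres
$s\cdot S^5$ for all large $s$. This follows from \eqref{2.2},
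as $f_\omega^{-1}(0)$ is transversal to $S^5$.
So the smooth $X_{t,\tau}$ form a locally trivial fibration, whose
fibers are Milnor fibers with a collar attached. The set
$\{(t,\tau)\,|\,\tau\in\R,\ \tau>r(t)\}$ is contractible. Over it we
identify all groups $H_2(X_{t,\tau},\Z)$ with the Milnor lattice
\[ H:=H_2(f^{-1}(1),\Z). \]
Let $I$ be the intersection form, $N\subset H$ its radical, $L$ the
Seifert form, and $G_\Z:=\Aut(H,L)\subset\Aut(H,I)$.

Let $t\in M^\circ$ and $U=LL(t)$, and let $\tau_0>r(t)$ be a real base
point. It can be enlarged whenever this is convenient.
Parallel transport gives the {\it monodromy}
\[ \rho_t:\pi_1(\C-U,\tau_0)\to\Aut(H,I). \]
A {\it distinguished system} $\Gamma$ consists of $\mu$ simple paths in
the disk $|\tau|\leq\tau_0$ from the points of $U$ to $\tau_0$, which
meet only in $\tau_0$ and are numbered clockwise there.
The cycles vanishing along them form a basis
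$\ul\delta(t,\Gamma)=(\delta_1,\dots,\delta_\mu)$ of $H$. It is well
defined up to the group $G_{sign}:=\{\pm1\}^\mu$, and
$I(\delta_i,\delta_i)=-2$. The simple loops along the paths generate
$\pi_1(\C-U,\tau_0)$, and $\rho_t$ maps them to the reflections
\[ s_{\delta_i}(\gamma)=\gamma+I(\delta_i,\gamma)\,\delta_i .\]
As $s_{\delta_i}$ determines $\pm\delta_i$, we have:
\begin{equation}\label{2.3}
\textup{for fixed $U$ and $\Gamma$, the data $\ul\delta(t,\Gamma)$ and
$\rho_t$ determine each other.}
\end{equation}

The set $\BB$ of {\it distinguished bases} of $f$ consists of the
$\ul\delta(t,\Gamma)$ for one $t\in M^\circ$ near $t_0$, all $\Gamma$
and all signs. If $t$ moves in $M^\circ$ and $\Gamma$ is dragged along,
$\ul\delta(t,\Gamma)$ does not change. Since $M^\circ$ is connected,
$\ul\delta(t,\Gamma)\in\BB/G_{sign}$ for all $t\in M^\circ$.
The {\it Stokes matrix} of $\ul\delta\in\BB$ is
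$(L(\delta_j,\delta_i))_{i,j}$.

\begin{definition}\label{t2.1}
(a) Let $\CC_{St}\subset\CC$ consist of the sets whose elements have
pairwise distinct imaginary parts. $R_{Stokes}$ is the set of
components of $LL^{-1}(\CC_{St})$. They are the {\it Stokes regions}.

(b) For $U\in\CC_{St}$ let $\Gamma_U$ be the distinguished system
whose paths run horizontally to the right until they reach a common
vertical line to the right of $U$, and then straight to a large $\tau_0$.
The class $\ul\delta(t,\Gamma_{LL(t)})$ is constant on each Stokes
region. This defines $LD:R_{Stokes}\to\BB/G_{sign}$.
\end{definition}

\begin{remark}\label{t2.2}
Adding the square of a new variable changes neither $M$ nor $LL$.
It induces an isomorphism of Milnor lattices which preserves $L$ up to
sign and which matches the cycles vanishing along the same path
\cite[I.2.7, I.2.8]{AGV88}. So theorem \ref{t6.1} for three variables
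implies it for any number of variables.
\end{remark}

\subsection{Three results from the literature}\label{s2.3}
Write $dx=dx_0\wedge dx_1\wedge dx_2$.

\begin{theorem}\label{t2.3}
(a) \textup{(Arnold \cite{Ar73}; see also \cite{Du79}, \cite{Eb20})}
An isolated hypersurface singularity in three variables has a negative
semidefinite intersection form if and only if it is simple or simple
elliptic. The radical is zero in the first case and has rank $2$ in
the second case.

(b) \textup{(\cite{Br70}; see also \cite{St77})}
Let $h(x_0,x_1,x_2)$ be quasihomogeneous with an isolated singularity.
If $m$ runs through a monomial basis of its Jacobi algebra, then the
Gelfand-Leray forms $m\,dx/dh$ give a basis of $H^2(h^{-1}(1),\C)$.

(c) \textup{(\cite[Theorems 8.3, 8.4]{He11}, \cite[Theorem 6.1]{GH17})}
For a simple or simple elliptic singularity $f$, the group $G_\Z$ is
generated by $-\id$ and the monodromy groups of the $\mu$-constant
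families which contain $f$. Equivalently, the moduli space of marked
singularities is connected.
\end{theorem}

Part (c) is used only in theorem \ref{t6.1} (c).

\section{Periods at infinity, at critical values and on the radical}\label{s3}

\noindent
For $\gamma\in H$ and $\tau>r(t)$ put
\[
P_t^\gamma(\tau):=\int_{\gamma\subset X_{t,\tau}}\frac{dx}{dF_t}
=\frac1{2\pi i}\int_{T\gamma}\frac{dx}{F_t-\tau},
\]
where $T\gamma$ is the Leray tube around $\gamma$.
This is holomorphic in $(t,\tau)$ and linear in $\gamma$. It continues
analytically along every path which avoids the critical values.
For $t\in M^\circ$, continuation along a loop $\ell$ turns $P_t^\gamma$
into $P_t^{\rho_t(\ell)\gamma}$.

For $r(t)<1$ define $p(t)\in\Hom(H,\C)$ by $p(t)(\gamma):=P_t^\gamma(1)$.
The map $p$ is holomorphic near $\{a=0\}$. By \eqref{2.2},
\begin{equation}\label{3.1}
P_t^\gamma(\tau)=\tau^\alpha\,p(\tau^{-1}\cdot t)(\gamma).
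\end{equation}
The right hand side is $\tau^\alpha$ times a holomorphic function of
$\tau^{-1/q}$ near $0$. So \eqref{3.1} also describes the continuation
of $P_t^\gamma$ around $\infty$.

\begin{lemma}\label{t3.1}
Let $t=(a,\omega)$ and $\wt t=(\wt a,\omega)$ have the same $\omega$.

(a) For all $\gamma\in H$, the difference $P_t^\gamma-P_{\wt t}^\gamma$
tends to $0$ as $\tau\to\infty$, for each branch of $\tau^{1/q}$.

(b) If this difference vanishes identically for all $\gamma$, then
$a_j=\wt a_j$ for all $j\geq2$.
\end{lemma}

\begin{proof}
Put $v_j:=(\partial p/\partial a_j)(0,\omega)$. Integrate $dp$ along
the segment from $\tau^{-1}\cdot\wt t$ to $\tau^{-1}\cdot t$.
With \eqref{3.1} this gives
\begin{equation}\label{3.2}
P_t^\gamma(\tau)-P_{\wt t}^\gamma(\tau)=\sum_{j=1}^\nu
\tau^{\alpha-d_j}(a_j-\wt a_j)\bigl(v_j(\gamma)+o(1)\bigr).
\end{equation}
Now (a) follows from \eqref{2.1}.

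Differentiation under the integral over $T\gamma$ gives
$\partial_{a_j}P_t^\gamma=-\partial_\tau\int_\gamma m_j\,dx/dF_t$.
At $a=0$ the last integral is homogeneous of degree $\alpha+\deg m_j$
in $\tau$. Hence
\[ v_j=-(\alpha+\deg m_j)\,[m_j\,dx/df_\omega]\in H^2(f_\omega^{-1}(1),\C). \]
By theorem \ref{t2.3} (b), $v_2,\dots,v_\nu$ are linearly independent.
Suppose that $a_j\neq\wt a_j$ for some $j\geq2$, and let $d<1$ be the
smallest $d_j$ among these indices. The leading term of \eqref{3.2} is
$\tau^{\alpha-d}\sum_{d_j=d}(a_j-\wt a_j)v_j(\gamma)$.
It is nonzero for some $\gamma$. This proves (b).
\end{proof}

\begin{lemma}\label{t3.2}
Let $t\in M^\circ$, and let $u$ be a critical value of $F_t$.
Near $u$, each branch of $P_t^\gamma$ is a holomorphic function of
$\sqrt{\tau-u}$. The period of the cycle $\delta$ which vanishes at $u$
is not constant.
\end{lemma}

\begin{proof}
In Morse coordinates, $F_t=u+y_0^2+y_1^2+y_2^2$ and $dx=b(y)\,dy$ with
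$b(0)\neq0$. With $\varepsilon=\sqrt{\tau-u}$, the period of $\delta$ is
$\pm\frac\varepsilon2\int_{S^2}b(\varepsilon\eta)\,dA(\eta)$.
This is holomorphic in $\varepsilon$ and has a simple zero at $0$.

For any cycle $\gamma$ in a nearby fiber, $2\gamma+I(\delta,\gamma)\delta$
is orthogonal to $\delta$. So it has a representative outside a small
Milnor ball around the critical point. Outside this ball the fibration
is trivial over a disk around $u$. Therefore the period of
$2\gamma+I(\delta,\gamma)\delta$ is holomorphic at $u$.
\end{proof}

\begin{lemma}\label{t3.3}
In the elliptic case, $N\otimes\Q$ has a basis $e_1,e_2$ with the
following property. Define $\phi_\omega\in\Hom(N,\C)$ by
$\phi_\omega(e_1)=1$ and $\phi_\omega(e_2)=\omega$. Then there are numbers
$c(\omega)\neq0$ such that
\[
P_t^\gamma\equiv c(\omega)\,\phi_\omega(\gamma)\qquad
\textup{for all }\gamma\in N\textup{ and }t=(a,\omega)\in M^\circ .
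\]
\end{lemma}

\begin{proof}
All reflections fix $\gamma\in N$, so $P_t^\gamma$ is single valued.
By lemma \ref{t3.2} it is entire. By \eqref{3.1} with $\alpha=0$ it
tends to $p(0,\omega)(\gamma)$ at infinity. So it equals this constant.

To compute $p(0,\omega)$ on $N$, put $k_i:=qw_i$. Then $k_0=1$ and
$k_0+k_1+k_2=q$. On $\{x_0\neq0\}$ use the coordinates $(v,y,z)$ with
$x=(v^{-1},yv^{-k_1},zv^{-k_2})$. The surface $f_\omega=1$ becomes
\[ y(y-1)(y-\lambda)\pm z^2=v^q,\qquad\textup{and}\qquad
\frac{dx}{df_\omega}=\pm\frac{dv}{v}\wedge\frac{dy}{2z}. \]
At $v=0$ we have added an affine Legendre curve. Our form has a simple
pole along it, with residue $\pm dy/2z$.
Let $e_1,e_2\in H$ be the tubes around the flat homology basis of this
curve which defines $\omega$. They can be pushed off any compact subset
of $f_\omega^{-1}(1)$, so they lie in $N$. By the residue formula their
periods are nonzero and have ratio $\omega$. As $\omega\notin\R$,
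they are linearly independent. Finally, $N$ has rank $2$.
\end{proof}

\section{A Riemann surface and a Torelli result for morsifications}\label{s4}

\noindent
Fix $t=(a,\omega)\in M^\circ$, and put $U:=LL(t)$.
The lattice $H/N$ is definite, so its isometry group is finite. Hence
\[ K:=\{\ell\in\pi_1(\C-U,\tau_0)\,|\,\rho_t(\ell)
\textup{ acts trivially on }H/N\} \]
is a normal subgroup of finite index. Let $\Sigma^\circ\to\C-U$ be the
pointed covering with fundamental group $K$, and let $\Sigma\to\P^1$ be
its completion to a compact Riemann surface.
A vanishing cycle is not in $N$. So $\sqrt{\tau-u}$ is a local
coordinate at each point of $\Sigma$ above $u\in U$.

For $\gamma\in H$ define
\[ \kappa_\gamma:K\to N,\qquad
\kappa_\gamma(\ell):=\rho_t(\ell)\gamma-\gamma .\]
This is a homomorphism, because the monodromy fixes $N$ pointwise.
Both $\Sigma$ and $\kappa_\gamma$ depend on $t$ only through $U$ and
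$\rho_t$. Along $\ell\in K$, the function $P_t^\gamma$ changes by
\begin{equation}\label{4.1}
P_t^{\kappa_\gamma(\ell)}=\begin{cases}
0&\textup{in the simple case,}\\
c(\omega)\,\phi_\omega(\kappa_\gamma(\ell))&\textup{in the elliptic case.}
\end{cases}
\end{equation}

\begin{proposition}\label{t4.1}
Consider the elliptic case, and let $\delta$ be a vanishing cycle of
$F_t$. Then $\kappa_\delta$ factors through a homomorphism
$\kappa:H_1(\Sigma,\Z)\to N$. The dual map
$\kappa^*:\Hom(N,\C)\to H^1(\Sigma,\C)$ is injective, and
\[ (\kappa^*)^{-1}\bigl(H^{1,0}(\Sigma)\bigr)=\C\,\phi_\omega .\]
\end{proposition}

\begin{proof}
By \eqref{4.1}, $dP_t^\delta$ is a single valued holomorphic $1$-form
on $\Sigma^\circ$. Each branch of $P_t^\delta$ extends holomorphically
to the points of $\Sigma-\Sigma^\circ$. Above $U$ this is lemma \ref{t3.2}.
Near a point above $\infty$, a branch is a holomorphic function of
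$\tau^{-1/q}$ by \eqref{3.1}, hence bounded. One turn around the point
adds a constant to it, and $q$ turns restore it. So the constant is
zero, and the singularity is removable.

Thus $dP_t^\delta$ is a holomorphic $1$-form on $\Sigma$. It is nonzero
by lemma \ref{t3.2}. Its periods are given by \eqref{4.1}.
Since $\phi_\omega$ is injective on $N$, the map $\kappa_\delta$
factors through $H_1(\Sigma,\Z)$, and
$[dP_t^\delta]=c(\omega)\,\kappa^*\phi_\omega$.
So $\kappa^*\phi_\omega$ is a nonzero class of type $(1,0)$, and its
conjugate $\kappa^*\overline{\phi_\omega}$ is a nonzero class of type
$(0,1)$. As $\phi_\omega$ and $\overline{\phi_\omega}$ form a basis of
$\Hom(N,\C)$, both claims follow.
\end{proof}

\begin{theorem}\label{t4.2}
If $t,\wt t\in M^\circ$ satisfy $LL(t)=LL(\wt t)$ and
$\rho_t=\rho_{\wt t}$, then $t=\wt t$.
\end{theorem}

\begin{proof}
The two parameters have the same vanishing cycles by \eqref{2.3},
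the same $\Sigma$ and the same maps $\kappa_\gamma$. In the elliptic
case, proposition \ref{t4.1} gives $\C\phi_\omega=\C\phi_{\wt\omega}$,
so $\omega=\wt\omega$.

In both cases, \eqref{4.1} now shows that
$P_t^\gamma-P_{\wt t}^\gamma$ is single valued on $\Sigma^\circ$
for every $\gamma\in H$. It is holomorphic above $U$ by lemma \ref{t3.2}.
Each of its branches near $\infty$ is a difference
$P_t^{\gamma'}-P_{\wt t}^{\gamma'}$ with $\gamma'$ in the monodromy orbit
of $\gamma$, so it tends to $0$ by lemma \ref{t3.1} (a).
We obtain a holomorphic function with a zero on the compact connected
surface $\Sigma$. It vanishes identically.
By lemma \ref{t3.1} (b), $F_t-F_{\wt t}$ is a constant.
The critical values agree, so this constant is zero.
\end{proof}

\section{The Lyashko-Looijenga map is a covering}\label{s5}

\noindent
Theorem \ref{t5.2} below is due to Looijenga \cite{Lo74} and Lyashko in
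the simple case, and to Jaworski \cite{Ja86}\cite{Ja88} in the elliptic
case. We prove it by bounding $a$ with a lemma on homogeneity and
$\omega$ with proposition \ref{t4.1}.
Put $\|a\|:=\max_j|a_j|^{1/d_j}$.

\begin{lemma}\label{t5.1}
If $\omega$ is restricted to a compact subset of $\H$, there is a
constant $C$ with $\|a\|\leq C\,r(a,\omega)$ for all $a$.
In the simple case this holds without restriction.
\end{lemma}

\begin{proof}
Both $\|a\|$ and $r$ are continuous and homogeneous of degree $1$.
So it suffices to show that $r(t)=0$ implies $a=0$.

The Milnor fiber of any critical point of $F_t$ is contained in a smooth
fiber $X_{t,\tau}$. Hence its intersection form is negative semidefinite.
By theorem \ref{t2.3} (a), the critical point is simple or simple
elliptic, and so it is quasihomogeneous in suitable local coordinates.
If all critical values are zero, then Euler's identity shows that $F_t$
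vanishes in each local Jacobi algebra, hence in their product $A_t$. But
\[ F_t-\sum_iw_ix_i\,\partial_iF_t=\sum_jd_ja_jm_j, \]
and the $m_j$ are linearly independent in $A_t$. So $a=0$.
\end{proof}

\begin{theorem}\label{t5.2}
The map $LL:M^\circ\to\CC$ is a covering.
\end{theorem}

\begin{proof}
It is a local homeomorphism of manifolds, so it suffices to lift paths.
Let $U(\theta)$, $\theta\in[0,1]$, be a path in $\CC$, and let
$t(\theta)=(a(\theta),\omega(\theta))$ be a lift over $[0,1)$.
We show that the lift stays in a compact subset of $M$.
Then it has a cluster point as $\theta\to1$. This point lies above
$U(1)$, so in $M^\circ$, and a local inverse of $LL$ extends the lift.

The function $r(t(\theta))$ is bounded. By lemma \ref{t5.1}, we are done
in the simple case, and in the elliptic case we have to show that
$\omega(\theta)$ stays in a compact subset of $\H$.

We may assume that the path lies in a product $V\subset\CC$ of disjoint
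small disks around the points of $U(1)$. The groups $\pi_1(\C-U,\tau_0)$
with $U\in V$ are canonically identified, and then $\rho_{t(\theta)}$
does not depend on $\theta$. Its subgroup $K$ defines a compact Riemann
surface $\Sigma_U$ for {\it every} $U\in V$, including $U(1)$.
These surfaces form a smooth proper holomorphic family over $V$,
because their total space is a finite cover of $V\times\P^1$ branched
along disjoint sections. So their homology groups are identified,
and $H^{1,0}(\Sigma_U)$ depends continuously on $U$
\cite[Chapter 10]{Vo02}. Fix a vanishing cycle $\delta$ of $F_{t(0)}$.
It is a vanishing cycle of all $F_{t(\theta)}$, and the map $\kappa$ of
proposition \ref{t4.1} does not depend on $\theta$. We have
\[ \kappa^*\phi_{\omega(\theta)}\in H^{1,0}(\Sigma_{U(\theta)})
\qquad\textup{for }\theta<1. \]

Suppose that $\omega(\theta_k)$ tends to a point of $\R\cup\{\infty\}$
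for some sequence $\theta_k\to1$. Then the lines
$\C\phi_{\omega(\theta_k)}$ tend to a line $\C\phi$ with
$0\neq\phi\in\Hom(N,\R)$. The class $\kappa^*\phi$ is real, it is nonzero
because $\kappa^*$ is injective, and it lies in $H^{1,0}(\Sigma_{U(1)})$.
This is impossible.
\end{proof}

\section{The main theorem and its proof}\label{s6}

\noindent
We now combine the theorems \ref{t4.2} and \ref{t5.2}.
Parts (b) and (c) of the next result are \cite[Theorem 7.1]{HR18};
remark \ref{t6.2} (i) compares the notations.

\begin{theorem}\label{t6.1}
Let $f$ be a simple or a simple elliptic singularity.

(a) For every $U\in\CC$ and every distinguished system $\Gamma$ for $U$,
the map
\[ LL^{-1}(U)\to\BB/G_{sign},\qquad t\mapsto\ul\delta(t,\Gamma), \]
is a bijection.

(b) The map $LD:R_{Stokes}\to\BB/G_{sign}$ is a bijection.

(c) $G_\Z\cdot\BB=\BB$. There is a unique action of $G_\Z$ on $M$ by
biholomorphic maps which preserves $LL$ and makes $LD$ equivariant.
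The induced map
\[ R_{Stokes}/G_\Z\to\{\textup{Stokes matrices}\}/G_{sign} \]
is a bijection.
\end{theorem}

\begin{proof}
(a) The map is injective by \eqref{2.3} and theorem \ref{t4.2}.
For surjectivity we follow Looijenga. Any element of $\BB/G_{sign}$ has
the form $\ul\delta(t',\Gamma')$. Some isotopy of a large disk, fixed on
the boundary, carries $(LL(t'),\Gamma')$ to $(U,\Gamma)$.
By theorem \ref{t5.2}, the resulting path in $\CC$ has a lift which starts
at $t'$. Its endpoint $t$ satisfies
$\ul\delta(t,\Gamma)=\ul\delta(t',\Gamma')$.

\medskip
(b) Ordering the points by imaginary part identifies $\CC_{St}$ with a
convex subset of $\C^\mu$. By theorem \ref{t5.2}, $LL$ maps each Stokes
region bijectively to $\CC_{St}$. So for a fixed $U\in\CC_{St}$, each
Stokes region contains exactly one point of $LL^{-1}(U)$.
Apply (a) with $\Gamma=\Gamma_U$.

\medskip
(c) Parallel transport in a $\mu$-constant family $(h_\theta)$ preserves
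distinguished bases (compare \cite[Remarks 3.4]{He11}). Indeed, for
$\theta$ near $\theta_0$, a morsification very close to $h_\theta$ is
also a morsification of $h_{\theta_0}$. The parallel transport is induced
by the inclusion of Milnor fibers, and this inclusion matches the cycles
which vanish along the same paths. Also $-\id$ preserves $\BB$.
So theorem \ref{t2.3} (c) gives $G_\Z\cdot\BB=\BB$.

Let $g\in G_\Z$ and $t\in M^\circ$. By (a) and \eqref{2.3}, there is a
unique $gt\in M^\circ$ with
\[ LL(gt)=LL(t)\qquad\textup{and}\qquad\rho_{gt}=g\rho_tg^{-1}, \]
and then $\ul\delta(gt,\Gamma)=g\,\ul\delta(t,\Gamma)$ for all $\Gamma$.
The monodromy is constant on each local sheet of $LL$. So this is an
action by deck transformations, and $LD$ is equivariant.

We extend the action to $M$. In the elliptic case, the point $gt$ has the
same surface $\Sigma$ as $t$, and its vanishing cycle $g\delta$ gives the
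map $g\circ\kappa$. By proposition \ref{t4.1},
$\phi_{\omega(gt)}\circ g\in\C\,\phi_{\omega(t)}$.
Hence $\omega(gt)=\chi(\omega(t))$ for a real M\"obius transformation
$\chi$ which depends only on $g|_N$. It maps some point of $\H$ into $\H$,
so it is an automorphism of $\H$. In both cases $r(gt)=r(t)$, and
lemma \ref{t5.1} shows that $a(gt)$ is locally bounded near $M-M^\circ$.
By Riemann's extension theorem, $t\mapsto gt$ extends holomorphically
to $M$. The group law and the identity $LL(gt)=LL(t)$ extend by
continuity.

For any action as in (c) and any $t$ in a Stokes region, $gt$ is the
point above $LL(t)$ in the region $LD^{-1}(g\,LD(t))$. The union of the
Stokes regions is dense, so the action is unique.

Finally, two distinguished bases have the same Stokes matrix exactly if
the linear map which carries one to the other lies in $G_\Z$.
So $\BB/G_\Z$ is the set of Stokes matrices, and the last claim follows
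from (b) by dividing by $G_\Z$.
\end{proof}

\begin{remarks}\label{t6.2}
(i) In \cite{HR18}, $R^0_{Stokes}$ denotes the set of Stokes regions in the
component of $t_0$, and $\BB^{ext}$ denotes $G_\Z\cdot\BB$. The equality
$R^0_{Stokes}=R_{Stokes}$ holds because $M$ is connected, and
$\BB^{ext}=\BB$ is in part (c). The action of $G_\Z$ in \cite{HR18} is
defined by changing markings. It preserves the critical values and makes
$LD$ equivariant. So it is the action in part (c).

(ii) For $A_\mu$, the periods are up to a constant the differences of the
roots of a polynomial equation in $x_0$. Theorem \ref{t4.2} then becomes
the classical fact that a normalized polynomial is determined by its
branch points and its monodromy.

(iii) The degree of the algebraic Lyashko-Looijenga map in the elliptic
case is computed in a separate theorem \cite[Theorem 6.3]{HR18}.
That computation is neither used nor reproved here.
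\end{remarks}

In the simple case, Deligne's count turns from an ingredient of the proof
into a consequence.

\begin{corollary}\label{t6.3}
For a simple singularity, $|\BB/G_{sign}|=\mu!\,/\prod_{j=1}^\mu d_j$.
\end{corollary}

\begin{proof}
The coefficients of $LL(t)$ are quasihomogeneous polynomials of degrees
$1,\dots,\mu$ in variables of weights $d_1,\dots,d_\mu$. By lemma
\ref{t5.1} their only common zero is $0$. By B\'ezout's theorem,
$LL$ has degree $\mu!/\prod d_j$. Now apply theorem \ref{t6.1} (a).
\end{proof}

\end{document}
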